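\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,url}
\usepackage[section]{algorithm}
\usepackage{algorithmic}

\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Gm}{{\mathbb G}_{\rm m}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\BB}{\mathbb B}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\h}{h}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\td}{trdeg}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Trop}{Trop}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
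\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Solvability of sparse polynomial equations]{Solvability and
dimension of systems of sparse polynomial equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the zero set of a polynomial system with a bounded number
of variables and terms can be decomposed into nonempty complete
intersections outside hypersurfaces, in time quasi-linear in the
logarithm of the degree and polynomial in the height. In particular,
the solvability and the dimension of such a system can be determined in
polynomial time. This removes the bounded height hypothesis from a
theorem of Amoroso, Leroux and Sombra and answers their question on
empty pieces. The arithmetic inputs are the conjectures of Zilber and
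of Vojta, proved in recent preprints.

The main new ingredient is geometric. On a subvariety of a torus that
lies in no proper coset, a dominant monomial map is surjective as soon
as its lattice of exponents has no short vector.
\end{abstract}
\maketitle

\section{Introduction}

Let $K\subset\Qb$ be a number field, and consider a system
\begin{equation}\label{eq:system}
f_1=\dots=f_s=0,\qquad f_j\in K[x_1,\dots,x_n].
\end{equation}
Suppose that $n$, $s$ and the number of nonzero terms of each $f_j$ are
at most a constant $c$, and let $d\ge2$ and $h\ge2$ bound the degrees
and the logarithmic heights. The system is then written with
$O(\log(d)+h)$ bits, whereas elimination theory needs time polynomial
in $d$ to tell whether it has a solution. Our purpose is to decide
this, and to describe the set of solutions, in time polynomial in the
length of the input.

Some bound on the number of terms is needed, because without one the
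problem is NP-hard already for $n=1$, by the work of Plaisted
\cite{Pla}. When the height is bounded too, Filaseta, Granville and
Schinzel \cite{FGS} compute the gcd of two univariate polynomials, one
of them without cyclotomic factors, with $\wt O(\log(d))$ ops. Here
\emph{ops} are bit operations, and $\wt O$ hides powers of
$\log\log(d)$.

Amoroso, Leroux and Sombra \cite[Theorem 1.3]{ALS} treated systems of
bounded height in several variables. Assuming the effective Zilber
conjecture, they write the zero set of \eqref{eq:system}, with
$\wt O(\log(d))$ ops, as a union of pieces
$V(p_1,\dots,p_r)\setminus V(q)$, each of which has codimension $r$
\emph{or is empty}. Their hypothesis is now covered by OpenAI's preprint
on the effective Zilber--Pink conjecture \cite{OAIzp}. A proof was also
announced by Alp\"oge and collaborators, see the account in \cite{DO}.

Two limitations remain. The algorithm of \cite{ALS} does not detect the
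empty pieces, so it gives neither the dimension of the zero set nor the
existence of a solution. This is left open as
\cite[Problem 1.5]{ALS}. Moreover, its cost and the size of its output
depend on the height in an unspecified way. Our main result removes
both limitations.

\begin{theorem}\label{thm:main}
For each $K$ and $c$ there is an algorithm that, given a system
\eqref{eq:system} as above, computes a finite collection $\Gamma$ of
sequences $(p_1,\dots,p_r,q)$ of polynomials over a finite extension of
$K$ such that
\[
V(f_1,\dots,f_s)=\bigcup_{(p_1,\dots,p_r,q)\in\Gamma}
V(p_1,\dots,p_r)\setminus V(q),
\]
and each $V(p_1,\dots,p_r)\setminus V(q)$ is nonempty and of pure
codimension $r$.

The cardinality of $\Gamma$, the degree of the extension and the number
of terms of these polynomials are $O(1)$. Their degrees are at most
$(dh)^{O(1)}$ and their heights at most $h^{O(1)}$. The algorithm uses
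\[
\wt O(\log(d))+h^{O(1)}\quad\text{ops}.
\]
The implicit constants depend only on $K$ and $c$.
\end{theorem}

\begin{corollary}\label{cor:dim}
For fixed $K$ and $c$, one can decide whether \eqref{eq:system} has a
solution in $\Qb^n$, and compute the dimension of its zero set, with
$\wt O(\log(d))+h^{O(1)}$ ops. In particular, the coprimality of two
univariate polynomials with a bounded number of terms and arbitrary
coefficients in $K$ can be tested in deterministic polynomial time.
\end{corollary}

Applied to the systems $p_1=\dots=p_r=x_0q-1=0$, the corollary also
detects the empty pieces in the output of \cite{ALS} with
$\wt O(\log(d))$ ops. This solves Problem 1.5 of that paper for every
value of $c$.

We use two recent results as black boxes: Zilber's conjecture for tori
\cite{OAIzp} and Vojta's conjecture with truncated counting functions
\cite{OAIv}. Both are preprints of December 2026. We need only their
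qualitative forms, stated in Theorems \ref{thm:zilber} and
\ref{thm:vojta}. For systems of bounded height, Vojta's conjecture is
not used (Remark \ref{rem:bounded}), so that case rests on less than
the hypothesis of \cite{ALS}.

\bigskip
Results on unlikely intersections bound a zero set from above. To know
that a piece is nonempty, we also need to show that likely
intersections do occur. This is our second result.

\begin{theorem}\label{thm:likely}
For all $N,\delta\ge1$ and $\eps>0$ there is a constant $b$ with the
following property. Let $W\subset\Gm^N$ be an irreducible locally
closed subset, defined by polynomials of degree $\le\delta$ and not
contained in a translate of a proper subtorus. Let
$u_1,\dots,u_r\in\Z^N$ be such that
\[
\pi\colon W\longrightarrow\Gm^r,\qquad
y\longmapsto(y^{u_1},\dots,y^{u_r})
\]
is dominant, and such that $\Z u_1+\dots+\Z u_r$ has no nonzero vector
of norm $\le b$. Then $\pi$ is surjective. If $r=\dim(W)$, each fiber
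has at least $(1-\eps)\deg(\pi)$ points.
\end{theorem}

We work over $\Qb$, and the statement over $\CC$ follows by the
Lefschetz principle. The closest earlier result is due to Dill and
Gallinaro \cite[Theorem 1.1]{DG}. They prove surjectivity for a fixed
closed $W$ which is geometrically non-degenerate, meaning that its
image in every quotient torus is as large as possible. The varieties
attached to sparse systems often fail this condition (Example
\ref{ex:degenerate}). We also need to remove hypersurfaces from $W$,
and to let its coefficients vary.

\bigskip
The algorithm follows the scheme of \cite{FGS,ALS}. The zero set is the
preimage of a linear subvariety of a torus under a monomial map, and
this subvariety is stratified. We keep the degrees of the strata
bounded, and their heights of size $O(h)$, by working with arbitrary
cosets instead of torsion cosets (\S~\ref{sec:unlikely}).

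To prove Theorem \ref{thm:likely}, we first find weights on the
coordinates for which a weighted B\'ezout bound for $\deg(\pi)$ is
sharp up to a constant. We then specialize the coordinates of a generic
point of $\Gm^r$ one at a time, and show that each step loses a
negligible part of the fiber (\S~\ref{sec:likely}).

Several ideas are borrowed. The inequalities between transcendence
degree and rank follow Zilber \cite{Zil}, and the use of Cartesian
powers to get uniformity from his conjecture is as in Stoll \cite{Sto}.
The comparison of degrees with limits of exponent lattices, by means of
Ax's theorem, goes back to Habegger \cite{Hab}, and a tropical
counterpart is used in \cite{DG}. Limits taken at several scales and a
product form of Ax's theorem appear, for heights on abelian varieties,
in \cite{OAIab}.

Our proofs use compactness. The algorithm of Theorem \ref{thm:main}
therefore contains finitely many integer constants, depending on $K$
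and $c$, which we show to exist but do not compute. In this respect we
obtain less than \cite{ALS}, where one algorithm serves for all $c$.

\begin{problem}
Give explicit values for the constants in Theorems \ref{thm:main}
and~\ref{thm:likely}.
\end{problem}

\section{Notation and auxiliary results}

\subsection{Lattices and subvarieties}\label{sec:lattices}

A \emph{lattice} is a subgroup of $\Z^N$, and $|u|$ is the
$\ell^1$-norm of a vector $u$. A lattice $L$ defines a surjective
homomorphism
\[
\pi_L\colon\Gm^N\longrightarrow\Hom(L,\Gm)\simeq\Gm^{\rank(L)},\qquad
y\longmapsto(u\mapsto y^u),
\]
whose kernel we denote by $H_L$.

Let $W\subset\Gm^N$ be an irreducible subvariety. We write $W_L$ for
the closure of $\pi_L(W)$, and $R(W)$ for the saturated lattice of
those $u$ such that $y^u$ is constant on $W$. Thus $W_{R(W)}$ is a
point $\gamma_W$, and $T(W)=\pi_{R(W)}^{-1}(\gamma_W)$ is the smallest
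coset containing $W$. The codimension of $W$ in this coset is
\[
\df(W)=N-\rank(R(W))-\dim(W).
\]

For a tuple $y$ of nonzero algebraic numbers, $\langle y\rangle$ is the
smallest algebraic subgroup containing $y$. Its dimension $\rank(y)$ is
the rank of the group generated by the entries of $y$. For a second
tuple $\gamma$, we set $\rank(y/\gamma)=\rank(y,\gamma)-\rank(\gamma)$.

\begin{lemma}\label{lem:dense}
Let $A\subset\Gm^N$ be an irreducible subvariety and $L$ a lattice such
that $\pi_L(A)$ is a point of rank $0$ over $\gamma$. Then the points
$y\in A$ with $\rank(y/\gamma)\le N-\rank(L)-\dim(A)$ are dense in $A$.
\end{lemma}

\begin{proof}
Choose $\dim(A)$ coordinates that are algebraically independent on $A$.
They are independent modulo $L$, and the points of $A$ where they are
all roots of unity are dense.
\end{proof}

A family of polynomials, or the subvariety it defines, has \emph{type}
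$(\delta,h)$ if it has at most $\delta$ members, of degree $\le\delta$
and height $\le h$, over a number field of degree $\le\delta$. We
always take $h\ge2$.

For bounded $N$ and $\delta$, the usual constructions of elimination
theory take a bounded number of field operations and of adjunctions of
roots. So they produce objects of type $(O(1),O(h))$ with $h^{O(1)}$
ops. This applies to irreducible components and their ideals, images
under monomial maps of bounded size, loci where the fiber dimension
jumps, and local equations. We also use two further facts.
\begin{itemize}
\item In a bounded number of variables, the isolated solutions of a
system of degree and height $h^{O(1)}$ can be computed with $h^{O(1)}$
ops \cite{Chi}.
\item The lattice of multiplicative relations among boundedly many
algebraic numbers of bounded degree and height $h^{O(1)}$ has a basis
of norm $h^{O(1)}$ \cite{Mas}. Hence it can be found by exhaustive
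search with $h^{O(1)}$ ops.
\end{itemize}

\subsection{Sequences}

Uniform statements will be proved by considering a sequence of
counterexamples, indexed by $i\in\mathbb N$. We choose a nonprincipal
ultrafilter on $\mathbb N$. An assertion about sequences is meant to
hold for \emph{almost all} $i$, that is, on a set of the ultrafilter,
and we mostly omit the index. Limits and the symbols $O$, $o$, $\ll$,
$\asymp$ are taken along the ultrafilter. An object is \emph{fixed} if
it does not depend on $i$. A sequence with values in a finite set is
fixed. In particular, so are ranks and dimensions.

Let $\FF$ be the ultrapower of $\Qb$, an algebraically closed field. A
subvariety of $\Gm^N$ over $\FF$ amounts to a sequence of subvarieties
of bounded degree. This correspondence respects irreducibility,
dimension and images under fixed maps \cite{DS}. For tuples in
$\FF^\times$, $\rank(y/\gamma)$ means $\rank(y_i/\gamma_i)$, so it
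takes into account relations with unbounded exponents. By contrast,
\emph{multiplicative independence} in $\FF^\times$ has its usual
meaning, with fixed exponents.

A set is \emph{internal} if it is the ultraproduct of a sequence of
sets. We use the standard \emph{compactness} property: countably many
internal sets have a common element if any finitely many of them do.
Equivalently, a countable cover of an internal set by internal sets has
a finite subcover.

Let $\BB\subset\FF$ consist of the sequences of bounded degree over
$\Q$. For a sequence $h\ge2$ of real numbers, let $\BB_h\subset\BB$
consist of those with Weil height $\h(\alpha)=O(h)$. Both are
algebraically closed fields. A sequence of subvarieties of type
$(\delta,h)$, with $\delta$ fixed, is defined over $\BB_h$.

\subsection{Degrees of monomial maps}\label{sec:trop}

Let $W\subset\Gm^N$ be irreducible of dimension $m$, over an
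algebraically closed field of characteristic zero. Its tropicalization
$\Trop(W)\subset\R^N$ for the trivial valuation is a rational fan of
pure dimension $m$. Its formation commutes with products and with
monomial maps \cite{BG,MS}. Let $\Sigma(W)$ be the set of linear spans
of its maximal cones.

Equivalently, $\Sigma(W)$ is the set of spaces of dimension $m$ of the
form
\[
\sigma_\nu=\{u\in\Z^N\mid\nu(y^u)=0\}^\perp,
\]
where $\nu$ is a Krull valuation of the function field of $W$, trivial
on the constants. Indeed, the points of $\Trop(W)$ come from real
valuations. Conversely, $\nu$ orders the monomials of a tropical basis
in the same way as the weights in an open cone of $\sigma_\nu$.

For $\sigma\in\Sigma(W)$, let $w_1,\dots,w_m$ be a basis of
$\sigma\cap\Z^N$. For $u_1,\dots,u_m\in\R^N$, set
\[
\Delta_\sigma(u)=|\det(\langle u_a,w_b\rangle)|,\qquad
\Delta_W(u)=\max_{\sigma\in\Sigma(W)}\Delta_\sigma(u).
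\]
For integer vectors, let $\deg_W(u)$ be the degree of the map
$(y^{u_1},\dots,y^{u_m})\colon W\to\Gm^m$, or $0$ if this map is not
dominant. As the target is normal, no fiber has more than $\deg_W(u)$
isolated points.

\begin{lemma}\label{lem:trop}
If $N$ and the degree of $W$ are bounded, there are finitely many
possibilities for $\Sigma(W)$, and $\deg_W(u)\asymp\Delta_W(u)$.
Moreover, for every lattice $L$, $\dim(W_L)$ is the largest rank of the
pairing between $L$ and a space $\sigma\in\Sigma(W)$.
\end{lemma}

\begin{proof}
The last assertion holds because $\Trop(W_L)$ is the image of
$\Trop(W)$. By the formula of Sturmfels and Tevelev
\cite[Theorem 1.1]{ST},
\[
\deg_W(u)=\sum_w m_w\,\Delta_{\sigma(w)}(u).
\]
Here $w$ runs over a general fiber of the map $\Trop(W)\to\R^m$ given
by $u$, and $\sigma(w)$ and $m_w\ge1$ are the span and the multiplicity
of the cone containing $w$. For the coordinate projections, this
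formula bounds the multiplicities and the Pl\"ucker coordinates of the
lattices $\sigma\cap\Z^N$ by the degree of $W$. Since each $\sigma$
occurs at most once in the sum, the lemma follows.
\end{proof}

In particular $R(W)$, being the annihilator of $\Sigma(W)$, has bounded
generators. If $W$ is defined over $\FF$, then $\Sigma(W_i)$ is fixed.
Hence, for almost all $i$,
\begin{equation}\label{eq:alldims}
\dim((W_i)_L)=\dim(W_L)\quad\text{for all lattices }L\subset\Z^N
\text{ at once}.
\end{equation}

The next lemma is proved by the method of Ax \cite{Ax}.

\begin{lemma}\label{lem:ax}
Let $X_j\subset\Gm^{N_j}$ be finitely many irreducible complex
subvarieties, and let $X=\prod_jX_j\subset\Gm^N$ have dimension $m$.
Let $U\subset\R^N$ be a subspace with a basis $u_1,\dots,u_m$ such that
$\Delta_X(u)=0$. Then there are saturated lattices
$R_j\subset\Z^{N_j}$ with
\[
\dim\Big(U\cap\bigoplus_j\R R_j\Big)>\sum_j\dim((X_j)_{R_j}).
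\]
\end{lemma}

\begin{proof}
Set $E=\CC(X)$, and define $\omega\colon E^N\to\Omega_{E/\CC}$ by
$\omega(v)=\sum_lv_l\,dy_l/y_l$. Suppose first that the $\omega(u_a)$
are linearly independent. Then the functions
$\langle u_a,\log(y/p)\rangle$ are local coordinates at some smooth
point $p$. For large $Q$, take integer vectors $v_a=Qu_a+O(1)$. The
functions $\langle v_a/Q,\log(y/p)\rangle$ map a neighborhood of $p$
biholomorphically onto a ball independent of $Q$. The preimages of
$(2\pi\sqrt{-1}/Q)\Z^m$ show that $\deg_X(v)\gg Q^m$. Since
$\Delta_X(v)=O(Q^{m-1})$, this contradicts Lemma \ref{lem:trop}.

So we can choose a minimal real subspace $U'\subset U$ such that
$\omega$ is not injective on $E\otimes U'$. Its kernel there is a line,
spanned by a vector $v=\sum_ag_av_a$, where $(v_a)$ is a basis of $U'$
and $g_1=1$. Consider the derivations of $E/\CC$ that annihilate all
the forms $\omega(v_a)$, and let $E'$ be their field of constants. It is
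algebraically closed in $E$, and $\td(E'/\CC)<\dim(U')$. As the forms
$\omega(v_a)$ are closed, the Lie derivative of $\omega(v)=0$ along
such a derivation $\partial$ reads
$\sum_a\partial(g_a)\omega(v_a)=0$. Since $\partial(g_1)=0$, all the
$g_a$ lie in $E'$.

Let $R_j=\{r\in\Z^{N_j}\mid y^r\in E'\}$. Because $X$ is a product,
each block of $v$ lies in the kernel of $\omega$. The map
$E'\otimes(E^\times/E'^\times)\to\Omega_{E/E'}$ induced by $d\log$ is
injective \cite[Lemma 4]{Ax}, so the $j$-th block of $v$ lies in
$E'\otimes R_j$. By minimality, $U'\subset\bigoplus_j\R R_j$. Finally,
$\sum_j\dim((X_j)_{R_j})\le\td(E'/\CC)<\dim(U')$.
\end{proof}

\section{Unlikely intersections with varying coefficients}
\label{sec:unlikely}

We first state our two arithmetic inputs. The first is Zilber's
conjecture \cite{Zil} in its non-density form. It is a special case of
the main result of \cite{OAIzp}, see \cite[\S~1]{DO}.

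\begin{theorem}\label{thm:zilber}
Let $W\subset\Gm^N$ be an irreducible subvariety over $\Qb$ contained
in no proper algebraic subgroup. Then the points $y\in W$ with
$\rank(y)<N-\dim(W)$ are not dense in $W$.
\end{theorem}

Applied to the locus over $\Qb$ of a multiplicatively independent tuple
$y\in(\FF^\times)^N$, it gives
\begin{equation}\label{eq:zilber}
\td(y/\Q)+\rank(y)\ge N.
\end{equation}

The second is Vojta's conjecture from \cite{Voj}, which is
\cite[Theorem A]{OAIv}, see also \cite[\S~2]{Kra}.

\begin{theorem}\label{thm:vojta}
Let $X$ be a smooth projective variety over a number field, $D$ a
normal crossings divisor and $A$ a big divisor on $X$. Let $e\ge1$ and
$\eps>0$. Then the algebraic points $P$ of degree $\le e$ outside some
proper closed subset satisfy
\[
\h_{K_X+D}(P)\le N^{(1)}(D,P)+\operatorname{d}(P)+\eps\h_A(P)+O(1).
\]
Here $N^{(1)}$ is the truncated counting function outside a finite set
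of places, and $\operatorname{d}(P)$ is the logarithmic root
discriminant of the field of $P$.
\end{theorem}

We use it only through the following bound for unit equations. The
deduction is the one in \cite[\S~2]{Kra}.

\begin{lemma}\label{lem:unit}
Let $w$ be a tuple in $\BB^\times$, and let $z_1,\dots,z_l$ be
monomials in $w$ whose exponents are arbitrary sequences of integers.
If $z_1+\dots+z_l=1$ and no nonempty subsum vanishes, then
$\h(z)=O(\h(w)+1)$.
\end{lemma}

\begin{proof}
Let $Y\subset\Gm^l$ be the locus of $z$ over $\Qb$. We may assume that
it is not a point. If a subtorus of positive dimension stabilized $Y$,
grouping the $z_a$ by their characters on it would give a vanishing
subsum. So $Y$ has finite stabilizer. By \cite[Theorem 3]{Abr}, $K_X+D$
is big for a log resolution $(X,D)$ of the closure of $Y$ in
$(\mathbb P^1)^l$ and of its boundary.

The point $z$ avoids every fixed proper closed subset of $Y$. Theorem
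\ref{thm:vojta} then gives
$\h(z)\ll N^{(1)}(D,z)+\operatorname{d}(z)+1$. The field $\Q(w)$
contains $z$, has bounded degree and has logarithmic discriminant
$O(\h(w)+1)$. Apart from a fixed finite set, the places counted in
$N^{(1)}(D,z)$ are places where some entry of $w$ is not a unit, and
these contribute $O(\h(w))$.
\end{proof}

Next we make Theorem \ref{thm:zilber} uniform.

\begin{lemma}\label{lem:uniform}
Let $S\subset\Gm^N$ be an irreducible subvariety over $\FF$ and
$\gamma$ a tuple in $\FF^\times$. Then
$\{y\in S\mid\rank(y/\gamma)<\df(S)\}$ is not Zariski dense in $S$.
\end{lemma}

\begin{proof}
This set is internal. If it is dense then, by compactness, it contains
for any $l$ independent generic points $y^{(1)},\dots,y^{(l)}$ of $S$
over a finitely generated field of definition $k$. Evaluate at these
points a basis of a complement of $R(S)$. We get $l(\dim(S)+\df(S))$
multiplicatively independent elements. Their transcendence degree is at
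most $l\dim(S)+\td(k/\Q)$, and their rank is at most
$l(\df(S)-1)+\rank(\gamma)$. For large $l$ this contradicts
\eqref{eq:zilber}.
\end{proof}

\begin{corollary}\label{cor:closure}
For each $i$, let $X_i$ be a union of irreducible subvarieties of
dimension $\ge e$ and arbitrary degree, all in one fiber of
$\pi_{L_i}$. Let $S$ be an irreducible component of the Zariski closure
over $\FF$ of the internal set $X$. Then
\[
\rank(L)-\rank(L\cap R(S))\le\dim(S)-e.
\]
\end{corollary}

\begin{proof}
Each member of the union lies in a component of the closure, so those
lying in $S$ are dense in $S$. Let $\gamma$ consist of $\gamma_S$ and a
point of the fiber. By Lemma \ref{lem:dense}, the points with
$\rank(y/\gamma)\le N-\rank(L+R(S))-e$ are dense in $S$. By Lemma
\ref{lem:uniform}, this bound is at least $\df(S)$.
\end{proof}

The following is the analogue of \eqref{eq:zilber} over the field
$\BB_h$.

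\begin{proposition}\label{prop:strong}
Let $y\in(\FF^\times)^N$ be multiplicatively independent modulo
$\BB_h^\times$, and let $\gamma$ be a tuple in $\BB_h^\times$. Then
\[
\td(y/\BB_h)+\rank(y/\gamma)\ge N.
\]
\end{proposition}

\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. If some entry of
$y$ is not in $\BB$, set $\BB'=\BB$. Otherwise $h=o(\lambda)$ for
$\lambda=\h(y)$, and we let $\BB'$ consist of the elements of $\BB$ of
height $o(\lambda)$. In both cases $\BB'$ is an algebraically closed
field that contains $\BB_h$ but not all the entries of $y$.

After a fixed monomial change of coordinates, $y=(y',z)$, where $y'$
has entries in $\BB'$, and $z$ has $l\ge1$ entries that are
multiplicatively independent modulo $\BB'^\times$. Set
$\beta=(\gamma,y')$. By the inductive hypothesis for $y'$, it is enough
to show that
\begin{equation}\label{eq:step}
\td(z/\BB')+\rank(z/\beta)\ge l.
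\end{equation}

In the first case, let $S$ be the locus of $z$ over $\BB$, so that
$R(S)=0$. If \eqref{eq:step} fails, $z$ belongs to the non-dense set
$X\subset S$ given by Lemma \ref{lem:uniform} for the tuple $\beta$.
The sets $X_i$ are Galois stable over number fields of bounded degree.
So the space of polynomials of a given degree that vanish on $X$ is
defined over $\BB$. Hence some polynomial over $\BB$ vanishes at $z$
but not on $S$, a contradiction.

In the second case, the height is a norm on the group generated by the
entries of $z$ and $\beta$, modulo torsion. By Minkowski's second
theorem, this group has a basis $(w_a)$ with
$\h(\prod_aw_a^{n_a})\gg\sum_a|n_a|\h(w_a)$ for all integers $n_a$.
Call $w_a$ \emph{large} if its height is not $o(\lambda)$. The
exponents of the large $w_a$ are zero in $\beta$. In $z$ they are
bounded, hence fixed.

After a further fixed change of coordinates, $z=(z',z'')$, where no
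large $w_a$ occurs in $z'$, and the entries of $z''$ have linearly
independent exponent vectors on the large $w_a$. Then $\rank(z/\beta)$
is at least the length of $z''$. It remains to see that $z'$ is
algebraically independent over $\BB'$.

If not, a relation with the fewest terms can be written as
$\sum_a\alpha_az'^{\,r_a}=1$, with $\alpha_a\in\BB'^\times$, fixed
$r_a\ne0$ and no vanishing subsum. Its terms are monomials in the
$\alpha_a$, the $w_a$ that are not large, and a root of unity of
bounded degree. By Lemma \ref{lem:unit} they have height $o(\lambda)$.
So $z'^{\,r_1}\in\BB'$, a contradiction.
\end{proof}

\begin{remark}\label{rem:bounded}
If $h$ is bounded, then $\BB_h=\Qb$ by Northcott's theorem. Proposition
\ref{prop:strong} then follows from \eqref{eq:zilber}, applied to $y$
together with a maximal multiplicatively independent part of $\gamma$.
Theorem \ref{thm:vojta} is used nowhere else.
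\end{remark}

\begin{definition}
A point $y$ of an irreducible subvariety $W\subset\Gm^N$ is
\emph{exceptional} if $\rank(y/\gamma_W)<\df(W)$.
\end{definition}

\begin{proposition}\label{prop:exceptional}
For all $N$ and $\delta$ there is an algorithm that, given an
irreducible $W\subset\Gm^N$ of type $(\delta,h)$, computes with
$h^{O(1)}$ ops a polynomial $q$ of type $(O(1),O(h))$ that vanishes at
all the exceptional points of $W$, but not on $W$.
\end{proposition}

\begin{proof}
For $b\ge1$, let $\mathcal R_b$ be the set of saturated lattices that
contain $R(W)$ and are generated by vectors of norm $\le b$. For
$R'\subset R$ in $\mathcal R_b$, let $J_{R,R'}\subsetneq W_R$ be the
closed set where the local dimension of the fibers of $W_R\to W_{R'}$
exceeds $\dim(W_R)-\dim(W_{R'})$. Let $E_R$ be the set of exceptional
points $z$ of $W_R$, of degree $\le b$ and height $\le bh$, that are
isolated in $W_R\cap\langle z\rangle$. We claim that, for some $b$
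depending only on $N$ and $\delta$, each exceptional point $y$ of $W$
satisfies
\begin{equation}\label{eq:claim}
\pi_R(y)\in E_R\cup J_{R,R'}\quad\text{for some }R'\subset R
\text{ in }\mathcal R_b.
\end{equation}

Otherwise, take a sequence of counterexamples $(W,h,y)$ with $b=i$. Let
$R\supset R(W)$ be a fixed saturated lattice, minimal such that
$\pi_R(y)$ is exceptional in $W_R$. Let $A_i$ be an irreducible
component of $(W_i)_R\cap\langle\pi_R(y_i)\rangle$ through
$\pi_R(y_i)$. All its points are exceptional. Choose $z_i\in A_i$
outside the sets $J_{R,R'}$, such that no character of norm $\le i$
that is nonconstant on $A_i$ takes at $z_i$ a value of degree $\le i$
and height $\le ih_i$. By Northcott's theorem, these conditions define
a dense open subset of $A_i$.

Let $R'$ be the lattice of fixed $r\in R$ with $z^r\in\BB_h$. It is
saturated, it contains $R(W)$, and its characters are constant on $A$.
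The locus of $z$ over $\BB_h$ lies in a fiber of $W_R\to W_{R'}$, so
$\td(z/\BB_h)\le\dim(W_R)-\dim(W_{R'})$. Proposition \ref{prop:strong},
applied to a complement of $R'$ in $R$, gives
\[
\rank(z/\pi_{R'}(z))\ge\df(W_R)-\df(W_{R'}).
\]
As $z$ is exceptional, so is $\pi_{R'}(z)=\pi_{R'}(y)$ in $W_{R'}$. By
minimality $R'=R$. Hence $A$ is a point with coordinates in $\BB_h$,
and $\pi_R(y)\in E_R$. This contradiction proves the claim.

By \S~\ref{sec:lattices}, each point of $E_R$ is an isolated point of
the intersection of $W_R$ with one of the $h^{O(1)}$ algebraic
subgroups defined by exponents of norm $h^{O(1)}$. So we can compute,
with $h^{O(1)}$ ops, a set $E'_R\supset E_R$ of exceptional points of
$W_R$ of degree $O(1)$ and height $O(h)$.

Lemma \ref{lem:uniform} holds for every sequence of subvarieties of
bounded degree. Hence there is $\delta'=O(1)$ such that some polynomial
of degree $\le\delta'$ vanishes on $E'_R$ but not on $W_R$. Vanishing
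on $E'_R$ is a linear condition on these polynomials, already imposed
by $O(1)$ points, which we select greedily. Linear algebra then gives
such a polynomial of type $(O(1),O(h))$. We also compute, for each
pair $R'\subset R$, a polynomial of this type that vanishes on
$J_{R,R'}$ but not on $W_R$. By \eqref{eq:claim}, the product of the
pullbacks of all these polynomials, cleared of denominators, is a
suitable $q$.
\end{proof}

\section{Likely intersections in algebraic tori}\label{sec:likely}

Theorem \ref{thm:likely} follows from the next statement, applied to a
sequence of counterexamples with $b=i$.

\begin{proposition}\label{prop:likely}
Let $W\subset\Gm^N$ be an irreducible subvariety over $\FF$ with
$R(W)=0$, and let $W^\circ=W\setminus V(q)$ be a nonempty open subset.
Let $L$ be a sequence of lattices that contains no fixed nonzero
vector, and such that $\pi_L$ is dominant on $W$. Then every fiber of
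$\pi_L$ meets $W^\circ$. If $\rank(L)=\dim(W)$, it does so in at least
$(1-o(1))D$ points, where $D$ is the degree of $\pi_L$ on $W$.
\end{proposition}

Set $m=\dim(W)$. We may assume that $m\ge1$. If $\rank(L)<m$, we add to
$L_i$ multiples of suitable standard basis vectors, so as to reach rank
$m$ and keep the map dominant. For large enough multiples, this creates
no new vector of norm $\le i$. So we may assume that $\rank(L)=m$.

In logarithmic coordinates, the differential of $\pi_L$ is a constant
matrix. Hence the locus where $W$ is smooth and $\pi_L|_W$ is \'etale
is a nonempty open subset over $\FF$. Replacing $q$ by a multiple, we
assume that it contains $W^\circ$. We keep this setting until the end
of \S~\ref{sec:lost}.

\subsection{Choice of weights}

A \emph{system of weights} is a fixed basis $e_1,\dots,e_N$ of $\Z^N$
together with sequences of positive reals $\eta_1,\dots,\eta_N$. It
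defines a Euclidean norm $\|\sum_av_ae_a\|^2=\sum_a\eta_a^2v_a^2$, and
covolumes are taken for this norm.

For an irreducible subvariety $S$ over $\FF$, let $\eta(S)$ be the
minimum of $\eta_I=\prod_{a\in I}\eta_a$ over the sets $I$ such that
$(y^{e_a})_{a\in I}$ is a transcendence basis on $S$. Order the basis
so that $\eta_1\le\dots\le\eta_N$, and set $M_a=\Z e_1+\dots+\Z e_a$.
The greedy choice of $I$ is optimal, so
\begin{equation}\label{eq:greedy}
\eta(S)=\eta_N^{\dim(S)}\prod_{a<N}(\eta_a/\eta_{a+1})^{\dim(S_{M_a})}.
\end{equation}
If the $I$-th Pl\"ucker coordinate of some $\sigma\in\Sigma(S)$ is
nonzero, then $I$ gives a transcendence basis, by Lemma \ref{lem:trop}.
So the Cauchy--Binet formula gives, for real vectors $v_a$ and
$l=\dim(S)$,
\begin{equation}\label{eq:bezout}
\Delta_S(v_1,\dots,v_l)\ll\|v_1\wedge\dots\wedge v_l\|/\eta(S).
\end{equation}
In particular $D\ll\covol(L)/\eta(W)$. For suitable weights this bound
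is sharp.

\begin{lemma}\label{lem:weights}
There is a system of weights with $D\asymp\covol(L)/\eta(W)$.
\end{lemma}

\begin{proof}
The positive sequences modulo $\asymp$ form a divisible totally ordered
group. We first show that the class of $\Phi=\covol(L)/\eta(W)$ in this
group has a minimum. For a given basis, let $p_I$ be the Pl\"ucker
coordinates of $L$. Then
\[
\Phi\asymp\max_{I,J}\,|p_I|\,\eta_I/\eta_J,
\]
where $J$ runs over the sets giving a transcendence basis on $W$. In
additive notation, this is a maximum of finitely many affine functions
of the weights, with integer slopes. It is bounded below by the class
of $D$, so it attains a minimum, by Fourier--Motzkin elimination.

As the basis varies, the $p_I$ stay in one finite-dimensional
$\Q$-vector space of sequences. Nonzero elements of different classes
are linearly independent, so only finitely many classes occur. Thus
there are finitely many functions to minimize, and the minimum exists.

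Choose weights realizing it. We may assume that the basis is divided
into consecutive blocks, that the weights in the $j$-th block are equal
to some $\lambda_j$, and that $\lambda_j=o(\lambda_{j+1})$. Let
$\Lambda$ be the diagonal matrix of the weights, and let $U$ be the
limit of $\Lambda(\R L)$ in the Grassmannian.

Take one index $i$ for which $\Sigma(W_i)$ has its fixed value and
\eqref{eq:alldims} holds. Let $E_j\subset\Qb(W_i)$ be the subfield
generated over $\Qb$ by the first $j$ blocks of coordinates. Let $X_j$
be the locus of the $j$-th block over the algebraic closure of
$E_{j-1}$, which we embed in $\CC$. Then $X=\prod_jX_j$ has dimension
$m$, and $\eta(W)=\prod_j\lambda_j^{\dim(X_j)}$.

Suppose that $\Delta_X$ vanishes on a basis of $U$, and let the $R_j$
be as in Lemma \ref{lem:ax}. Set
\[
\alpha=\dim\Big(U\cap\bigoplus_j\R R_j\Big),\qquad
\alpha'=\sum_j\dim((X_j)_{R_j})<\alpha.
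\]
Change the basis of each block so that it starts with a basis of $R_j$.
This does not alter the class of $\Phi$. Multiply the weights of the
basis vectors in the $R_j$ by a sequence $\eps$ that tends to $0$
slowly enough. By \eqref{eq:greedy}, $\eta(W)$ gets multiplied by
$\eps^{\alpha'}$. The Pl\"ucker coordinates of $U$ that involve fewer
than $\alpha$ of these vectors vanish, so $\covol(L)$ gets multiplied by
$O(\eps^\alpha)$. This contradicts the minimality of $\Phi$.

Hence there are $\sigma_j\in\Sigma(X_j)$ such that the pairing between
$U$ and $\bigoplus_j\sigma_j$ is nondegenerate. By \S~\ref{sec:trop},
$\sigma_j$ comes from a valuation $\nu_j$ of $E_j$ that is trivial on
$E_{j-1}$. Its residue field is algebraic over $E_{j-1}$, by
Abhyankar's inequality. So any valuation of $E_{j-1}$ can be extended
to this residue field and composed with $\nu_j$. Doing this for
$j=1,2,\dots$, we obtain a space $\sigma\in\Sigma(W_i)$ with a block
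triangular basis $(w_{j,b})$. That is, for each $j$ the vectors
$w_{j,b}$ vanish on the blocks before the $j$-th, and their $j$-th
blocks form a basis of $\sigma_j$.

The vectors $\lambda_j\Lambda^{-1}w_{j,b}$ converge to a basis of
$\bigoplus_j\sigma_j$. Since
$\langle u,w\rangle=\langle\Lambda u,\Lambda^{-1}w\rangle$, the ratio
$\Delta_\sigma(u)\,\eta(W)/\covol(L)$ has a nonzero limit, for $u$ a
basis of $L$. By Lemma \ref{lem:trop}, $D\gg\Phi$.
\end{proof}

From now on we use these weights.

\subsection{Points of a fiber in a hypersurface}

\begin{lemma}\label{lem:hyper}
Let $r\in\Z^N$ be fixed and nonzero. The number of points of $W^\circ$
at which $\pi_L$ and $y^r$ take given values is $o(D)$, uniformly in
these values. They may lie in any algebraically closed extension of
$\Qb$.
\end{lemma}

\begin{proof}
For each $i$, the largest such number is attained for values in $\Qb$,
by specialization. Let $X$ be the corresponding internal set of points,
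and $S$ an irreducible component of its Zariski closure. It is enough
to show that $\#(X\cap S)=o(D)$. Since $R(W)=0$, we have $S\ne W$.

Set $R=R(S)$ and $\rho=\rank(L\cap R)$. Corollary \ref{cor:closure}
gives $m-\rho\le\dim(S)$. Equality holds because $\pi_L$ is
quasi-finite on $W^\circ$. In particular $\rho\ge1$.

Complete a basis of $L\cap R$ to a basis of $L$ with vectors
$v=(v_1,\dots,v_{m-\rho})$. Then $\#(X\cap S)\le\deg_S(v)$. The number
$\Delta_S(v)$ does not change if we project the $v_a$ to the orthogonal
complement of $L\cap R$ for $\|\cdot\|$. By \eqref{eq:bezout} and
Lemmas \ref{lem:trop} and \ref{lem:weights},
\begin{equation}\label{eq:ratio}
\frac{\#(X\cap S)}{D}\ll\frac{\eta(W)}{\eta(S)\covol(L\cap R)}.
\end{equation}

Set $c_a=\dim(W_{M_a})-\dim(S_{M_a})$ and
$l_a=\rank(L\cap R\cap M_a)$. At a general point of $S$, a basis of
$L\cap R\cap M_a$ gives $l_a$ independent differentials on $W^\circ$
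that vanish on the tangent space of $S$. So the differential of
$\pi_{M_a}|_W$ has rank at least $l_a+\dim(S_{M_a})$ there, and
therefore $c_a\ge l_a$. By \eqref{eq:greedy},
\begin{equation}\label{eq:Pi}
\frac{\eta(W)}{\eta(S)}
=\eta_N^\rho\prod_{a<N}\Big(\frac{\eta_a}{\eta_{a+1}}\Big)^{c_a}
\le\eta_N^\rho\prod_{a<N}\Big(\frac{\eta_a}{\eta_{a+1}}\Big)^{l_a}
=\prod_a\eta_a^{l_a-l_{a-1}}=:\Pi.
\end{equation}

Let $a$ be the first index with $l_a=1$, and let $u$ generate
$L\cap R\cap M_a$. An echelon basis shows that
$\covol(L\cap R)\ge\Pi\,\|u\|/\eta_a$. If $\eta_a=o(\|u\|)$, the
right-hand side of \eqref{eq:ratio} is therefore $o(1)$.

Otherwise, let $a'$ be the last index with $\eta_{a'}=o(\eta_a)$, or
$a'=0$ if there is none. The coordinates of $u$ of index $>a'$ are
bounded. The vector $u$ lies in the fixed lattice $R$, and it is
unbounded because it lies in $L$. Hence $R\cap M_{a'}\ne0$. As
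$R(W)=0$, we get $c_{a'}\ge1>l_{a'}$. Since
$\eta_{a'}=o(\eta_{a'+1})$, the left-hand side of \eqref{eq:Pi} is
$o(\Pi)$. Again the right-hand side of \eqref{eq:ratio} is $o(1)$.
\end{proof}

\subsection{Points lost under specialization}\label{sec:lost}

Choose a reduced basis $u_1,\dots,u_m$ of $L$, so that
$\|u_1\|\le\dots\le\|u_m\|$ and $\prod_a\|u_a\|\asymp\covol(L)$. Use it
to identify the target of $\pi_L$ with $\Gm^m$, and let
$(t_1,\dots,t_m)\in\Gm^m(\FF)$. With indeterminates $z_a$, set
\[
t^{(j)}=(t_1,\dots,t_j,z_{j+1},\dots,z_m),
\]
and let $D_j$ be the number of geometric points of $W^\circ$ above
$t^{(j)}$. Then $D_0=D$. Proposition \ref{prop:likely} follows if we
prove that $D_{j-1}-D_j=o(D)$ for $j=1,\dots,m$.

Fix $j$, and set $L'=\Z u_1+\dots+\Z u_j$. Let $\kappa$ be the
algebraic closure of $\Qb(z_{j+1},\dots,z_m)$. For each $i$, let $C$ be
the curve over $\kappa$ defined in $W^\circ$ by $y^{u_a}=t^{(j)}_a$ for
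$a\ne j$. It is smooth, possibly reducible, and
$y^{u_j}\colon C\to\Gm$ is \'etale of degree $D_{j-1}$. Let $P$ be the
set of points of its smooth completion that lie above $t_j$ and outside
$C$. Then
\begin{equation}\label{eq:lost}
D_{j-1}-D_j=\sum_{p\in P}\mu_p,
\end{equation}
where $\mu_p$ is the order of vanishing of $y^{u_j}-t_j$ at $p$.

Let $\kappa((\varpi))$ be the completed function field at $p$.
Normalize its valuation by $\ord_p(y^{u_j}-t_j)=1$, and view $y$ as a
point of $W^\circ$ over this field. For $u\in L$, let
$t^u\in\kappa^\times$ be the value of the character $u$ on the fiber
above $t^{(j)}$. Then $\ord_p(y^u/t^u-1)\ge1$.

Let $k\subset\FF$ be a countable algebraically closed field over which
$W$ and $q$ are defined. We take it to contain the coordinates of a
basis of $L\cap M$ for every fixed lattice $M$. The next lemma shows
that each lost branch is close to an exact solution of an
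overdetermined system.

\begin{lemma}\label{lem:newton}
For each sequence $p\in P$ there are a fixed saturated lattice $M$, a
fixed rational number $\theta\in(0,1]$, an irreducible subvariety
$S\subset\Hom(M,\Gm)$ over $k$ and, for almost all $i$, a point
$\wt y\in S_i(\kappa((\varpi)))$ such that
\begin{enumerate}
\item $\ord_p(y^r/\wt y^r-1)\ge\theta$ for all $r\in M$;
\item $\wt y^u=t^u$ for all $u\in L\cap M$;
\item $\td(\wt y/\Qb)>\dim(S)-\rank(L'\cap M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be the lattice of fixed $r$ with $\ord_p(y^r)=o(1)$, let $e$ be
its corank, and set $w=\pi_M(y)$. Every $g$ in the group algebra $k[M]$
satisfies $\ord_p(g(w))\ge-o(1)$. Those for which this order is not
$o(1)$ form a prime ideal $\mathfrak p$, and we set $S=V(\mathfrak p)$.

Taken modulo the sequences tending to $0$, $\ord_p$ is a valuation of
$k(y)$ trivial on $k$. Its value group has rational rank at least $e$,
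and its residue field contains $k(S)$. Abhyankar's inequality gives the
first half of
\begin{equation}\label{eq:abh}
\dim(S)\le m-e\le\rank(L\cap M),
\end{equation}
and the second is linear algebra.

Choose $g_1,\dots,g_l\in\mathfrak p$ forming a regular system of
parameters of $k[M]_{\mathfrak p}$. Their logarithmic gradients
$\nabla g_a\in k[M]\otimes M$ are linearly independent modulo
$\mathfrak p$. Adjoin to them a maximal set of vectors $v_b$ from the
basis of $L\cap M$, keeping this independence. Then adjoin vectors
$v'_{b}$ from a fixed basis of $M$, to get a square matrix with
determinant $J\notin\mathfrak p$. Consider the equations
\[
g_a(w\exp(\xi))=0,\qquad
\langle v_b,\xi\rangle+\log(w^{v_b}/t^{v_b})=0,\qquad
\langle v'_{b},\xi\rangle=0.
\]
These are power series in $\xi$. Since $\kappa$ has characteristic
zero, their coefficients have order $\ge-o(1)$, uniformly. Their
constant terms have order $\ge2\theta$ for some fixed rational
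$\theta\in(0,1]$. Their Jacobian at $0$ is $J(w)$, of order $o(1)$.
After multiplying the equations by an element of order $o(1)$, Hensel's
lemma gives, for almost all $i$, a solution with
$\ord_p(\xi)\ge\theta$. Then $\wt y=w\exp(\xi)$ satisfies (1).

If $g\notin\mathfrak p$, then $g(\wt y)\ne0$, because
$\ord_p(g(\wt y)-g(w))\ge\theta-o(1)$. Some such $g$ satisfies
$g\mathfrak p\subset(g_1,\dots,g_l)$, so $\wt y\in S$. The logarithmic
derivative of $\wt y$ with respect to $\varpi$ is orthogonal to the
$\nabla g_a(\wt y)$, and to the $v_b$ because $\wt y^{v_b}=t^{v_b}$.
Any other vector $u$ in the basis of $L\cap M$ is a combination of the
$\nabla g_a$ and the $v_b$ modulo $\mathfrak p$, with a denominator
outside $\mathfrak p$. So $\wt y^u$ lies in $\kappa$. It is then equal
to its residue $t^u$, which proves (2).

By (2), the field $\Qb(\wt y)\cap\kappa$ has transcendence degree at
least $\rank(L\cap M)-\rank(L'\cap M)$. If $\wt y$ is not defined over
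$\kappa$, then (3) follows from \eqref{eq:abh}. If it is defined over
$\kappa$, we have to show that one of the inequalities in
\eqref{eq:abh} is strict. In this case the linear form
$u\mapsto\ord_p(y^u)$ vanishes on $M$ as well as on $L$. If $e>0$, this
form is nonzero, so $\rank(L+M)<N$ and $\rank(L\cap M)>m-e$. If $e=0$,
then $\wt y\in\Gm^N(\kappa)$ is the center of $p$. It is not in
$W^\circ$, because $C$ is smooth and closed in $W^\circ$, and
$p\notin C$. Hence $q(\wt y)=0$, so $q\in\mathfrak p$ and $\dim(S)<m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:likely}]
There are countably many triples $(M,\theta,S)$. For each of them, the
existence of $\wt y$ as in Lemma \ref{lem:newton} is an internal
condition on $p$. By compactness, finitely many triples serve for all
$p\in P$.

For one such triple, consider the closures over $\Qb$ of the points
$\wt y$. They lie in $S$ and in one fiber of $\pi_{L'\cap M}$, and
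their dimension exceeds $\dim(S)-\rank(L'\cap M)$. Each of them lies in
one of the finitely many components $S'$ of the Zariski closure over
$\FF$ of their union. By Corollary \ref{cor:closure},
$L'\cap R(S')\ne0$.

Therefore $P$ is a finite union of internal sets $P'$ of the following
kind. There are a fixed $\theta\in(0,1]$, a fixed saturated lattice $R$
with $L'\cap R\ne0$, and $\beta\in\Hom(R,\FF^\times)$ such that
\begin{equation}\label{eq:close}
\ord_p(y^r/\beta^r-1)\ge\theta\qquad\text{for all }p\in P',\ r\in R.
\end{equation}
By \eqref{eq:lost}, it remains to prove that
$\sum_{p\in P'}\mu_p=o(D)$.

Let $M'$ be generated by the $e_a$ with $\eta_a=O(\|u_j\|)$. Then
$L'\subset M'$, and $\|v\|\ll|v|\,\|u_j\|$ for $v\in\R M'$. Choose a
nonzero $u\in L'\cap R$, and fix $\eps\in(0,1)$. The lines $\R u$
converge to a line in $\R(R\cap M')$. By Minkowski's theorem, there are
a fixed nonzero $r\in R\cap M'$ and a real sequence $\alpha$ with
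$|r-\alpha u|\le\eps^2$. Write $\alpha u=\sum_{a\le j}\alpha_au_a$. By
Dirichlet's theorem, there are a fixed integer $1\le l\le1/\eps$ and a
sequence of integers $l'$ with $|l\alpha_j-l'|\le\eps$. Set
\[
v=lr-l'u_j.
\]
Modulo $\R u_1+\dots+\R u_{j-1}$, this vector is congruent to one of
norm $\ll\eps\|u_j\|$. By \eqref{eq:bezout} and Lemmas \ref{lem:trop}
and \ref{lem:weights},
\begin{equation}\label{eq:smalldeg}
\deg_W(u_1,\dots,u_{j-1},v,u_{j+1},\dots,u_m)\ll\eps D,
\end{equation}
with a constant independent of $\eps$.

Set $\beta'=\beta^{lr}t_j^{-l'}$. By \eqref{eq:close}, the function
$y^v-\beta'$ vanishes to order at least $\theta\mu_p$ at each
$p\in P'$. On the union of the components of $C$ where $y^v$ is
nonconstant, a general fiber of $y^v$ consists of isolated points of a
fiber of the map in \eqref{eq:smalldeg}. So $y^v$ has degree
$\ll\eps D$ there, and the points of $P'$ on these components
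contribute $\ll\eps D/\theta$ to our sum.

On the other components that carry a point of $P'$, we have
$y^v=\beta'$. Their contribution is at most the number of their points
above $t^{(j-1)}$. At all these points $y^{lr}$ takes the same value
$\beta'z_j^{l'}$, so this number is $o(D)$ by Lemma \ref{lem:hyper}. As
$\eps$ is arbitrary, the proof is complete.
\end{proof}

\subsection{Subvarieties of a coset}

The strata in our algorithm may lie in proper cosets, where Theorem
\ref{thm:likely} fails (Example \ref{ex:coset}). For intersections with
algebraic subgroups, we have the following substitute.

\begin{proposition}\label{prop:nonempty}
For all $N$ and $\delta$ there is a constant $b$ with the following
property. Let $W\subset\Gm^N$ be an irreducible subvariety and $q$ a
polynomial that does not vanish identically on $W$, both of type
$(\delta,h)$. Let $L$ be a lattice such that
\begin{enumerate}
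\item $T(W)\cap H_L\ne\emptyset$;
\item $\dim(W_L)=\rank(L)-\rank(L\cap R(W))$;
\item for each $r\in(L+R(W))\setminus R(W)$ with $|r|\le b$, the
constant value of $y^r$ on $T(W)\cap H_L$ has height $>bh$.
\end{enumerate}
Then $H_L$ meets $W\setminus V(q)$.
\end{proposition}

\begin{proof}
Take a sequence of counterexamples with $b=i$. Write $R_0=R(W)$ and
$\gamma=\gamma_W$, and let $\wt L$ be the saturation of $L+R_0$. The
components of $T(W)\cap H_L$ are fibers of $\pi_{\wt L}$ above points
of rank $0$ over $\gamma$.

We first choose a component $X$ such that
\begin{equation}\label{eq:component}
y^r|_X\notin\BB_h\quad\text{for every fixed }r\in\wt L\setminus R_0.
\end{equation}
If such an $r$ has bounded order modulo $L+R_0$, this holds on every
component, by (3). Otherwise, its values on the components are evenly
distributed over a coset of a group of roots of unity of unbounded
order. For fixed $e$, boundedly many elements of this coset have degree
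$\le e$, so they account for a proportion $o(1)$ of the components.
Hence $X$ exists, by compactness.

By (2), every fixed saturated lattice $R\supset R_0$ satisfies
\begin{equation}\label{eq:free}
\rank(\wt L\cap R)-\rank(R_0)\le\dim(W_R).
\end{equation}
Call a pair $(R,\beta)$ \emph{good} if equality holds here, and
$\beta\in\pi_R(X)$ is a generic point of $W_R$ over $\BB_h$. The pair
$(R_0,\gamma)$ is good. Choose a good pair with $R$ maximal. Let $\xi$
be a generic point of $W$ over $\BB_h$, in some extension of $\FF$,
with $\pi_R(\xi)=\beta$. Let $Z$ be its locus over the algebraic
closure of $\BB_h(\beta)$. Then $Z\not\subset V(q)$.

A translation identifies $\pi_R^{-1}(\beta)$ with the torus $H_R$,
whose character group is $\Z^N/R$. The set $X\cap\pi_R^{-1}(\beta)$
becomes a fiber of the homomorphism attached to the lattice
$(\wt L+R)/R$. We check the three hypotheses of Proposition
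\ref{prop:likely} for $Z$ and this lattice. That proposition then gives
a point of $X\cap Z$ outside $V(q)$, a contradiction.

\smallskip\noindent\emph{The map is dominant.}
For every fixed lattice $M$ we have
$\dim(Z_M)=\dim(W_{M+R})-\dim(W_R)$. By \eqref{eq:alldims}, this also
holds for $Z_i$, $W_i$ and $M=\wt L_i$. By (2) and the equality in
\eqref{eq:free}, we get
$\dim(Z_{\wt L})\ge\rank(\wt L)-\rank(\wt L\cap R)$, as required.

\smallskip\noindent\emph{We have $R(Z)=R$.}
Set $R'=R(Z)$. The point $\beta'=\pi_{R'}(\xi)$ is generic in $W_{R'}$
and algebraic over $\BB_h(\beta)$, so $\dim(W_{R'})=\dim(W_R)$. By
\eqref{eq:free}, $\wt L\cap R'=\wt L\cap R$, and hence
$\beta'\in\pi_{R'}(X)$. So $(R',\beta')$ is good, and $R'=R$.

\smallskip\noindent\emph{Every fixed vector of $\wt L+R$ lies in $R$.}
Suppose that $r$ is a counterexample, and let $R'$ be the saturation of
$R+\Z r$. Then $\rank(\wt L\cap R')=\rank(\wt L\cap R)+1$. By
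\eqref{eq:free}, $W_{R'}$ is the full preimage of $W_R$, and equality
holds in \eqref{eq:free} for $R'$. Choose $\beta'\in\pi_{R'}(X)$ above
$\beta$. We show that it is generic in $W_{R'}$ over $\BB_h$, which
contradicts the maximality of $R$.

Let $\gamma'$ be a tuple in $\BB_h^\times$ containing $\gamma$. As
$\beta$ is generic, Proposition \ref{prop:strong} applies to its values
on a complement of $R_0$ in $R$. It gives
\[
\rank(\beta/\gamma')\ge\df(W_R)=\rank(R)-\rank(\wt L\cap R).
\]
So the only sequences $u\in R$ with $\rank(\beta^u/\gamma')=0$ are
those in $\wt L\cap R$.

Now let $r'\in R'$ be fixed, with $\beta'^{\,r'}\in\BB_h$. Some nonzero
multiple of $r'$ is of the form $u+u'$, with $u\in R$ and
$u'\in\wt L\cap R'$. Then $\beta^u$ has rank $0$ over
$\gamma'=(\gamma,\beta'^{\,r'})$. Hence $u\in\wt L$ and $r'\in\wt L$,
and \eqref{eq:component} gives $r'\in R_0$. Thus Proposition
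\ref{prop:strong} applies to the values of $\beta'$ on a complement of
$R_0$ in $R'$. Since
$\rank(\beta'/\gamma)\le\rank(R')-\rank(\wt L\cap R')$, it yields
\[
\td(\beta'/\BB_h)\ge\rank(\wt L\cap R')-\rank(R_0)=\dim(W_{R'}).
\qedhere
\]
\end{proof}

\section{The reduction algorithm}

Let $\varphi\colon\Gm^n\to\Gm^N$ be the homomorphism given by a matrix
$A\in\Z^{N\times n}$, so that $y^u\circ\varphi=x^{uA}$. Its image is
$H_L$, for $L=\{u\in\Z^N\mid uA=0\}$. The following recursive procedure
decomposes the preimage of an irreducible subvariety.

\begin{algorithm}
\caption{(Reduction to nonempty complete intersections)}\label{alg}
\begin{algorithmic}[1]
\REQUIRE the homomorphism $\varphi$ and an irreducible subvariety
$W\subset\Gm^N$.
\ENSURE a finite collection $\Gamma$ of sequences of Laurent
polynomials.
\STATE\label{l:coset} If $\varphi^{-1}(T(W))=\emptyset$, return
$\emptyset$; otherwise compute binomials $p_1,\dots,p_t$ defining this
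set, with $t=\rank(R(W))-\rank(L\cap R(W))$;
\STATE\label{l:q} compute $q$ as in Proposition \ref{prop:exceptional};
\STATE\label{l:F} set $l\leftarrow\df(W)$, compute $F_1,\dots,F_l$ and
replace $q$ by a multiple, so that
$\emptyset\ne W\setminus V(q)=(T(W)\cap V(F_1,\dots,F_l))\setminus V(q)$;
\STATE let $(\delta',h')$ be a common type of $W$ and $q$, let $b$ be
the constant of Proposition \ref{prop:nonempty} for $N$ and $\delta'$,
and set $\Gamma\leftarrow\emptyset$;
\IF{some $r\in(L+R(W))\setminus R(W)$ with $|r|\le b$ takes on
$T(W)\cap H_L$ a value $\alpha$ of height $\le bh'$}\label{l:small}
\STATE set $W'\leftarrow W\cap V(y^r-\alpha)$;
\ELSE
\STATE\label{l:dominant} if $\dim(W_L)=\rank(L)-\rank(L\cap R(W))$, add
to $\Gamma$ the sequence
$(p_1,\dots,p_t,F_1\circ\varphi,\dots,F_l\circ\varphi,q\circ\varphi)$;
\STATE set $W'\leftarrow W\cap V(q)$;
\ENDIF
\STATE apply the algorithm to $\varphi$ and each irreducible component
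of $W'$, add the outputs to $\Gamma$, and return $\Gamma$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:torus}
Algorithm \ref{alg} terminates. Each sequence $(p_1,\dots,p_r,q)$ in
its output defines a nonempty set $V(p_1,\dots,p_r)\setminus V(q)$ of
pure codimension $r$ in $\Gm^n$, and the union of these sets is
$\varphi^{-1}(W)$.

Suppose that $n$, $N$ and $\delta$ are bounded, that $W$ has type
$(\delta,h)$ and that the rows of $A$ have norm $\le d$. Then the output
and the cost satisfy the bounds of Theorem \ref{thm:main}.
\end{theorem}

\begin{proof}
In both branches $W'\subsetneq W$, so the recursion has depth at most
$N+1$. If the test in line \ref{l:small} succeeds, then
$W\cap H_L=W'\cap H_L$. Otherwise, $\varphi^{-1}(W)$ is the union of
$\varphi^{-1}(W')$ and of $Y=\varphi^{-1}(W\setminus V(q))$, which is
the set defined by the sequence in line \ref{l:dominant}.

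Set $\rho=\rank(L)-\rank(L\cap R(W))$, so that $\dim(W_L)\le\rho$. Let
$Z$ be a component of $W\cap H_L$ not contained in $V(q)$. By the
theorem on the dimension of fibers, $\dim(Z)\ge\dim(W)-\dim(W_L)$. On
the other hand, the exceptional points of $W$ are not dense in $Z$. So
Lemma \ref{lem:dense}, applied to $L+R(W)$, gives
$\dim(Z)\le\dim(W)-\rho$.

Hence $Y$ is empty if $\dim(W_L)<\rho$. If $\dim(W_L)=\rho$, then $Y$
is nonempty by Proposition \ref{prop:nonempty}, and each such $Z$ has
codimension
\[
N-\rank(L)-\dim(W)+\rho=t+l
\]
in $H_L$. As $\varphi\colon\Gm^n\to H_L$ is flat and surjective, $Y$
has pure codimension $t+l$. The first part of the theorem follows by
induction.

For the second part, Proposition \ref{prop:exceptional} and
\S~\ref{sec:lattices} show that lines \ref{l:q} and \ref{l:F} cost
$h^{O(1)}$ ops, and that $q$, the $F_a$ and the components of $W'$ have
type $(O(1),O(h))$. So there are $O(1)$ recursive calls, each with an
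input of such a type. It remains to perform the three steps that
involve $A$. They use Hermite normal forms of matrices of bounded
dimensions with entries of size $(dh)^{O(1)}$. Each of these costs
$\wt O(\log(dh))$ ops, as in \cite[Lemma 2.3]{ALS}.

\smallskip\noindent\emph{Line \ref{l:coset}.}
From the lattice of relations of $\gamma_W$, compute a basis
$r_1,\dots,r_g$ of $R(W)$ of norm $h^{O(1)}$ with the following
property. The values $\gamma_1,\dots,\gamma_e$ of its first vectors on
$W$ are roots of unity, and the remaining values
$\gamma_{e+1},\dots,\gamma_g$ are multiplicatively independent. The
roots of unity have bounded order, and all the $\gamma_a$ have height
$h^{O(1)}$.

By \cite[Lemma 2.3]{ALS}, we either find that the equations
$x^{r_aA}=\gamma_a$ for $a\le e$ are inconsistent, or replace them by
binomials with independent exponents and roots of unity as
coefficients. Append the binomials $x^{r_aA}-\gamma_a$ for $a>e$. If
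the exponents of the resulting list are dependent, there is no
solution, because a solution would give a relation among
$\gamma_{e+1},\dots,\gamma_g$. If they are independent, there is a
solution and the list has $t$ members.

\smallskip\noindent\emph{Line \ref{l:small}.}
For each of the $O(1)$ candidates $r$, solve $rA=\sum_an_ar_aA$ in
integers. There is a solution exactly when $r\in L+R(W)$, and then
$\alpha=\prod_a\gamma_a^{n_a}$. If $\h(\alpha)\le bh'$, the bound for
relations in \S~\ref{sec:lattices}, applied to
$(\alpha,\gamma_{e+1},\dots,\gamma_g)$, gives $|n_a|\le h^{O(1)}$ for
$a>e$. If this inequality fails, we discard $r$. Otherwise we compute
$\alpha$, reducing the other exponents modulo the orders of the roots
of unity. It is enough to estimate its height to within $1/2$, because
accepting a value of height $\le bh'+1$ does no harm.

\smallskip\noindent\emph{Line \ref{l:dominant}.}
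Let $G$ be the matrix of logarithmic gradients of generators of the
ideal of $W$. Over the function field of $W$, its rows span the
conormal space, which has dimension $N-\dim(W)$. The condition to be
tested says that this space meets the span of $L$ only in the span of
$L\cap R(W)$. Equivalently, $GA$ has rank $t+l$ on $W$. The minors of
$GA$ are linear combinations of those of $G$, with minors of $A$ as
coefficients. After reducing the minors of $G$ modulo the ideal of $W$,
the test takes $O(1)$ arithmetic operations on numbers of
$O(\log(d))+h^{O(1)}$ bits.

\smallskip
The total cost is $\wt O(\log(d))+h^{O(1)}$ ops. Each polynomial in the
output is either a binomial from line \ref{l:coset}, or the composition
with $\varphi$ of a polynomial of type $(O(1),O(h))$. This gives the
remaining bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As in \cite{ALS}, split the affine space into $2^n$ tori, according to
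which coordinates vanish. On each of them, let $\varphi$ be given by
the monomials that survive in the system. The zero set is then the
preimage under $\varphi$ of a linear subvariety of type $(O(1),O(h))$,
which is empty or irreducible. Apply Theorem \ref{thm:torus} to it, and
clear the denominators. Finally, append the vanishing coordinates to
each list $p_1,\dots,p_r$, and multiply $q$ by the other coordinates.
\end{proof}

Corollary \ref{cor:dim} follows: the system has a solution if and only
if $\Gamma\ne\emptyset$, and then its dimension is the largest of the
numbers $n-r$.

\section{Examples}

The two examples below show why the hypotheses of Theorem
\ref{thm:likely} and Proposition \ref{prop:nonempty} are needed.

\begin{example}\label{ex:degenerate}
Let $W=V(y_1+y_2-1,\,y_3+y_4-1)\subset\Gm^4$. This surface lies in no
proper coset. It is geometrically degenerate, because its projection to
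the first two coordinates is a curve. For a nonzero
$(a_1,a_2,a_3,a_4)\in\Z^4$, the vectors $(a_1,a_2,-1,0)$ and
$(a_3,a_4,0,-1)$ define a dominant map $W\to\Gm^2$. Its fibers are the
zero sets in $\Gm^2$ of the systems
\[
x_1+x_2=1,\qquad
\alpha x_1^{a_1}x_2^{a_2}+\beta x_1^{a_3}x_2^{a_4}=1
\qquad(\alpha\beta\ne0).
\]
By Theorem \ref{thm:likely}, all these systems are solvable when the
lattice generated by the two vectors has no short nonzero vector. This
condition cannot be dropped: for $(a_1,a_2,a_3,a_4)=(1,0,0,1)$ and
$\alpha=\beta=2$ there is no solution.
\end{example}

\begin{example}\label{ex:coset}
Let $W=\{2\}\times\Gm$ and $q=y_2-2^l$, and let $L$ be generated by
$(d,-1)$, for integers $d,l\ge2$. The map $\pi_L$ is dominant on
$W\setminus V(q)$ but never surjective, however large $d$ is. The
subgroup $H_L$ meets $W\setminus V(q)$ if and only if $d\ne l$. Here
the vector $r=(0,1)$ lies in $L+R(W)$, and its value on $W\cap H_L$ is
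$2^d$. Since $q$ has height $l\log(2)$, the linear dependence on $h$ in
Proposition \ref{prop:nonempty}(3) is best possible.
\end{example}

\end{document}
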